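\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}

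\title{On Principal Series of Admissible $(\mathfrak{g},\mathfrak{k})$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gg$ be a complex semisimple Lie algebra and let $\kk$ be any algebraic reductive subalgebra, with connected group $K$. We attach a principal series of admissible $(\gg,\kk)$-modules to every affine $K$-orbit $\Omega\subset\kk^\perp$ which is Lagrangian in a nilpotent orbit. The inducing data are finite-dimensional modules over a finite $W$-algebra. We compute the $\kk$-characters and prove a subrepresentation theorem: the simple submodules of the principal series are exactly the simple $(\gg,\kk)$-modules having $\overline\Omega$ as a component of the associated variety. When the boundary of $\Omega$ is cut out by a semiinvariant, we obtain an equivalence of categories which classifies these modules. Nothing is assumed about the minimal $\kk$-type or the central character. As an application, if $\Omega$ has finite stabilizer, every primitive ideal attached to the nilpotent orbit annihilates a simple admissible module.

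Mathematics Subject Classification 2020: Primary 17B10, 17B35
\end{abstract}

\maketitle

\section{Introduction}

Let $\gg$ be a complex semisimple Lie algebra and let $\kk$ be an algebraic subalgebra which is reductive in $\gg$. A $\gg$-module is an \emph{admissible $(\gg,\kk)$-module} if its restriction to $\kk$ is a direct sum of simple finite-dimensional modules, each occurring finitely many times. The basic problem in the theory of generalized Harish-Chandra modules is to classify the simple ones.

For arbitrary $\kk$, the literature rests on cohomological induction and its geometric form \cite{PSZ1}. Penkov and Zuckerman classified in this way the simple modules with generic minimal $\kk$-type \cite{PZ1}, and constructed modules with any given minimal $\kk$-type \cite{PZ2}. For $\kk\simeq\mathrm{sl}(2)$ they weakened the genericity condition \cite{PZ3}. Penkov, Serganova and Zuckerman then turned that classification into an equivalence with a truncated category $\mathcal O$ \cite{PSZ2}. The survey \cite{PZ4} names the non-generic range as the main open problem.

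In the two classical cases a second construction is needed. If $\kk$ is symmetric, this is the principal series, together with the subrepresentation theorem \cite{CM}. If $\kk$ is a Cartan subalgebra, it is the coherent families of Mathieu \cite{M}, which contain Fernando's cuspidal modules \cite{Fe}. In both cases the $\kk$-character is induced from a small subgroup, and the parameters vary continuously. The first construction uses the Iwasawa decomposition, and the second uses localization at commuting root vectors. Neither tool is available for a general $\kk$.

This paper gives a construction of the second kind which makes sense for every $\kk$. We start from a nilpotent $\chi\in\kk^\perp$ whose $K$-orbit is affine and has half the dimension of its $G$-orbit. The enveloping algebra, completed at $\chi$, turns out to have an Iwasawa decomposition in which the finite $W$-algebra of $\chi$ takes the place of the Levi factor. Coinduction then defines an exact functor $I$. Its values are admissible, their $\kk$-characters are induced from the stabilizer of $\chi$, and their simple submodules are described by the associated variety alone. For many orbits, $I$ yields an equivalence of categories and a classification. The modules classified by Mathieu are one special case.

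Our main tool is Losev's decomposition of the completed enveloping algebra \cite{L1}, \cite{L2}. For symmetric $\kk$, Losev used it to define a restriction functor from Harish-Chandra modules to $W$-algebra modules, with a right adjoint \cite{L3}; see also \cite{LY}. Our functor $M\mapsto M_\dagger$ follows that idea. What is new is the treatment of arbitrary $\kk$, the explicit exact adjoint, and the resulting existence and classification theorems. The regular orbit of a split symmetric pair belongs to Kostant's Whittaker theory \cite{Ko}. Induction from the stabilizer of $\chi$ as a model for $\kk$-characters is due to Vogan \cite{V}. For a Cartan subalgebra, the blocks of cuspidal modules in type $A$ are described in \cite{GS}, and a relation between cuspidal modules and minimal $W$-algebras appears in \cite{LL}.

We do not classify all simple admissible modules. Orbits which are not affine are not treated. Also, without the extra hypothesis in part d) of Theorem \ref{main}, we determine the simple modules only up to a finite ambiguity.

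Section \ref{sec:main} states the main result, and Section \ref{sec:prelim} proves the Iwasawa decomposition. The functor $I$ is constructed in Section \ref{sec:I} and its left adjoint in Section \ref{sec:adj}. The proof is completed in Section \ref{sec:end}. Section \ref{sec:ex} gives examples and a description of the classified modules by their multiplicities. Section \ref{sec:appl} treats primitive ideals and the case $\kk\simeq\mathrm{sl}(2)$.

\section{Notations and Conventions}

We work over $\CC$. Let $G$ be the simply connected group of $\gg$. We fix a connected reductive group $K$ with Lie algebra $\kk$, a homomorphism $K\to G$ inducing $\kk\subset\gg$, and a linear form $\kappa$ on $\kk$ vanishing on $[\kk,\kk]$. A \emph{$(\gg,K)$-module} is a $\gg$-module with a compatible rational action $\rho$ of $K$, such that $y\in\kk$ acts as $d\rho(y)+\kappa(y)$. Every simple $\gg$-module which is locally finite over $\kk$ is of this kind, for suitable $K$ and $\kappa$. A \emph{$K$-type} is a simple rational $K$-module, and $[M:V]$ is the multiplicity of the $K$-type $V$ in $M$. Induction $\Ind$ is algebraic induction.

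We write $\kk^\perp$ for the annihilator of $\kk$ in $\gg^*$. A finitely generated $(\gg,K)$-module $M$ has a $K$-stable good filtration. The support of $\gr M$ is the associated variety $\Var M\subset\kk^\perp$.

Petukhov proved that a finitely generated admissible module with a central character has holonomic localization \cite{Pe}. By \cite{BB} such a module has finite length. The center of $U(\gg)$ acts on a finitely generated admissible module through a finite-dimensional quotient. Hence \emph{every finitely generated admissible module has finite length}.

\section{Statement of Main Result}\label{sec:main}

Fix a nonzero nilpotent $\chi\in\kk^\perp$. Put $\OO=G\chi$ and $\Omega=K\chi$. Let $R$ be the stabilizer of $\chi$ in $K$, with Lie algebra $\rr$. Throughout we assume that
\[
d:=\dim\Omega=\tfrac12\dim\OO\qquad\text{and that $R$ is reductive.}
\]
The first condition says that $\Omega$ is Lagrangian in $\OO$, and the second that $\Omega$ is affine. We call $\Omega$ \emph{principal} if there is a $K$-semiinvariant $p\in S(\gg)$ such that $\Omega=\{\xi\in\overline\Omega\mid p(\xi)\neq0\}$.

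Let $e\in\gg$ correspond to $\chi$ under the Killing form. Choose an $\mathrm{sl}(2)$-triple $e,h,f$, and let $Q\subset G$ be its centralizer, with Lie algebra $\qq$. By Lemma \ref{lem:nu} below, the triple can be chosen so that $R$ maps into $Q$. Let $\WW$ be the finite $W$-algebra of $e$ \cite{Pr}. It carries an action of $Q$ and contains $\qq$.

Let $\FF$ be the category of finite-dimensional $\WW$-modules with a compatible rational action $\rho$ of $R$, such that $z\in\rr\subset\WW$ acts as $d\rho(z)+\kappa(z)$. If $R$ is finite, these are just the finite-dimensional modules over $\WW\rtimes R$.

Let $\mathcal C$ be the category of finitely generated $(\gg,K)$-modules $M$ such that no irreducible component of $\Var M$ strictly contains $\overline\Omega$. Let $\mathcal A\subset\mathcal C$ consist of the admissible modules, and let $\mathcal A_0\subset\mathcal A$ consist of those with $\chi\notin\Var M$. These categories are closed under subquotients.

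\begin{theo}\label{main}
There are exact functors $I$, from $\FF$ to admissible $(\gg,K)$-modules, and $M\mapsto M_\dagger$, from $\mathcal C$ to $\FF$, with the following properties.
\begin{enumerate}[a)]
\item As a $K$-module, $I(E)\simeq\Ind_R^KE$. Every finitely generated submodule of $I(E)$ lies in $\mathcal A$.
\item The dimension of $M_\dagger$ is the multiplicity of $\gr M$ along $\Omega$, and there is a natural isomorphism
\[
\Hom_\gg\big(M,I(E)\big)\simeq\Hom_\FF(M_\dagger,E).
\]
\item A simple $(\gg,K)$-module has $\overline\Omega$ as a component of its associated variety if and only if it embeds in $I(E)$ for some simple $E\in\FF$. For every simple $E$, the socle of $I(E)$ is nonzero and has finite length.
\item Suppose that $\Omega$ is principal. Then $M\mapsto M_\dagger$ induces an equivalence $\mathcal A/\mathcal A_0\simeq\FF$. The map $E\mapsto\Soc I(E)$ is a bijection from the simple objects of $\FF$ onto the simple $(\gg,K)$-modules having $\overline\Omega$ as a component of the associated variety.
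\end{enumerate}
\end{theo}

\begin{remark}
Admissibility is not assumed in c) and d). It follows, together with the bound $[M:V]\le\dim\Hom_R(V,E)\leq\dim E\cdot\dim V$. Simple finite-dimensional $\WW$-modules are studied in \cite{L2}, and those with integral central character are classified in \cite{LO}.
\end{remark}

\section{Preparatory Results}\label{sec:prelim}

Restricting linear functions to $T_\chi\OO$ gives a map $\kk\to T^*_\chi\OO$ with kernel $\rr$. Its image has dimension $d$ and annihilates $T_\chi\Omega$. Therefore
\begin{equation}\label{eq:ann}
\text{the image of $\kk$ in $T^*_\chi\OO$ is the annihilator of $T_\chi\Omega$.}
\end{equation}
Let $\gamma$ be the cocharacter of $G$ with derivative $h$.

\begin{lemma}\label{lem:nu}
There are an integer $m>0$ and a cocharacter $\nu$ of $K$, commuting with $R$, such that $\Ad\nu(t)\,e=t^{2m}e$. The triple can be chosen so that $R$ maps into $Q$ and $\nu(t)$ maps to $\gamma(t^m)\nu_0(t)$, where $\nu_0$ is a cocharacter of $Q$ commuting with the image of $R$.
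\end{lemma}

\begin{proof}
As $\chi$ is nilpotent, the vector $\chi$ is tangent to $\OO$. It vanishes on $\kk$, so it is tangent to $\Omega$ by \eqref{eq:ann}. Hence the group
\[
\tilde R=\{(k,t)\in K\times\CC^*\mid \Ad(k)e=t^2e\}
\]
maps onto $\CC^*$. The kernel is $R$, so $\tilde R$ is reductive, and the connected center of $\tilde R^\circ$ maps onto $\CC^*$. Summing a suitable cocharacter of this torus over $\tilde R/\tilde R^\circ$, we obtain a central cocharacter $t\mapsto(\nu(t),t^m)$ with $m>0$.

The group $\gamma(\CC^*)Q$ is a maximal reductive subgroup of the stabilizer of $\CC e$ in $G$. All such subgroups are conjugate under the centralizer of $e$. So we may assume that $\gamma(\CC^*)Q$ contains the image of $\tilde R$. The remaining claims follow, since $\gamma$ commutes with $Q$.
\end{proof}

Put $N=2m$. Let $U_\hbar$ be the $\CC[\hbar]$-algebra generated by $\gg$ with relations $xy-yx=\hbar^N[x,y]$. The group $\bK=K\times\CC^*$ acts on it: $K$ acts by $\Ad$, and $t$ multiplies $\gg$ by $t^N$ and $\hbar$ by $t$. Embed $\bR=R\times\CC^*$ in $\bK$ by $(r,t)\mapsto(r\nu(t),t)$. Then $\bR$ preserves the maximal ideal $\mm$ generated by $\hbar$ and all $x-\chi(x)$. Let $\hat U$ be the $\mm$-adic completion of $U_\hbar$. It is Noetherian and flat over $U_\hbar$.

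Let $\WW_\hbar$ be the Rees algebra of $\WW$ for the Kazhdan filtration, with all degrees multiplied by $m$. It is positively graded, and we denote by $\hat\WW$ its completion. The group $\bR$ acts on it: $R$ acts through $Q$, and $t$ multiplies an element of degree $j$ and $\nu_0$-weight $b$ by $t^{j+b}$.

The next statement is Losev's decomposition theorem, after the substitution $\hbar\mapsto\hbar^m$. See \cite[Sections 3.3, 3.4]{L1} and \cite[Sections 2.3--3.1]{L2}.

\begin{prop}\label{prop:losev}
Let $\hat A$ be the completed Weyl algebra of the symplectic space $\VV=[\gg,f]$, with relations $vv'-v'v=\hbar^N\omega(v,v')$. There is an isomorphism of topological algebras
\[
\hat U\simeq\hat A\,\hat\otimes_{\CC[[\hbar]]}\,\hat\WW,
\]
equivariant for $Q$ and for the Kazhdan action of $\CC^*$, and hence for $\bR$. It has the following properties.
\begin{enumerate}[a)]
\item An element $z\in\qq$ corresponds to $z_A+z_\WW$. Here $z_A$ is the symmetrized quadratic element which induces the action of $z$ on $\VV$, and $z_\WW\in\WW_\hbar$ is the element of degree $N$ representing $z\in\qq\subset\WW$.
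\item For each ideal $J\subset U(\gg)$ there is a $Q$-stable ideal $J_\dagger\subset\WW$ such that the Rees ideals of $J$ and $J_\dagger$ generate the same closed ideal of $\hat U$. If $U(\gg)/J$ has associated variety $\overline\OO$, then $0<\dim\WW/J_\dagger<\infty$.
\end{enumerate}
\end{prop}

Modulo $\hbar$, the algebra $\hat U$ is the ring of formal functions on $\gg^*$ at $\chi$. The Poisson bivector at $\chi$ has image $T_\chi\OO$, of dimension $\dim\VV$. Consequently the differentials of elements of $\hat\WW$ span the annihilator of $T_\chi\OO$, and taking differentials identifies $\VV$ with $T_\chi^*\OO$.

Let $\VV_0\simeq\kk/\rr$ be the image of $\kk$ in $\VV$. It is Lagrangian by \eqref{eq:ann}. The reductive group $\bR$ preserves $\VV_0$ and rescales $\omega$. Hence $\VV_0$ has an $\bR$-stable Lagrangian complement $\XX$. The elements of $\XX$ commute in $\hat U$, and a basis of $\XX$ restricts to a system of formal coordinates on $\Omega$ at $\chi$. Put
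\[
Y=\hat U/\XX\hat U.
\]
This is a $(\hat\WW,\hat U)$-bimodule with an action of $\bR$, which fixes the class $\bar1$ of $1$.

For $y\in\kk$ put $\hat y=y-\hbar^N\kappa(y)$. These elements satisfy the same relations as the elements $y$. For $z\in\rr$ put $\hat z_\WW=z_\WW-\hbar^N\kappa(z)$. Choose $y_1,\dots,y_d\in\kk$ forming a basis modulo $\rr$, and write $\hat y^\alpha=\hat y_1^{\alpha_1}\cdots\hat y_d^{\alpha_d}$. The following lemma is the Iwasawa decomposition mentioned in the introduction.

\begin{lemma}\label{lem:iwasawa}
\begin{enumerate}[a)]
\item The map $\prod_\alpha\hat\WW\to Y$, $(w_\alpha)\mapsto\sum_\alpha w_\alpha\,\bar1\,\hat y^\alpha$, is an isomorphism of topological $\hat\WW$-modules.
\item $\bar1\,\hat z=\hat z_\WW\,\bar1$ for $z\in\rr$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The sums converge because $\hat y_i\in\mm$. By Proposition \ref{prop:losev}, $Y\simeq\CC[[\VV_0]]\,\hat\otimes\,\hat\WW$. So both sides are $\hbar$-adically complete and without $\hbar$-torsion, and bijectivity can be checked modulo $\hbar$. The ring $Y/\hbar Y$ is a formal power series ring. The differentials of the $y_i$, together with those of free generators of $\hat\WW/\hbar\hat\WW$, form a basis of its cotangent space. So these functions are formal coordinates, which gives bijectivity. A continuous bijection of linearly compact spaces is a homeomorphism.

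b) Let $x_i$ and $v_j$ be dual bases of $\XX$ and $\VV_0$. Since $z$ preserves both spaces, $z_A=\frac12\sum a_{ij}(x_iv_j+v_jx_i)$. Modulo $\XX\hat A$ this is a multiple of $\hbar^N\operatorname{tr}(z|_{\kk/\rr})$. The trace is zero because $\kk$ and $\rr$ are reductive.
\end{proof}

\section{The functor $I$}\label{sec:I}

Let $E\in\FF$. Let $h_0\in\qq\subset\WW$ be the derivative of $\nu_0$. For $j\in\mathbb Z$, let $E_j$ be the sum of the generalized eigenspaces of $h_0$ for eigenvalues with real part in $[j,j+1)$. Each $E_j$ is $R$-stable, and an element of $\WW$ of $\nu_0$-weight $b$ maps $E_j$ to $E_{j+b}$. Morphisms in $\FF$ respect this grading.

Put $\hat E=E((\hbar))$. Let an element $w\in\WW_\hbar$ of degree $j$ act on $\hat E$ as $\hbar^j\bar w$, where $\bar w$ is its image in $\WW$. This extends to a continuous action of $\hat\WW$ which preserves $E[[\hbar]]$. Let $(r,t)\in\bR$ act on $\hbar^iE_j$ as $t^{i+j}\rho(r)$. The two actions are compatible. The $\CC^*$-finite vectors of $\hat E$ form $E[\hbar^{\pm1}]$, and
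\begin{equation}\label{eq:zE}
\hat z_\WW\text{ acts on $\hat E$ as }\hbar^Nd\rho(z)\qquad(z\in\rr).
\end{equation}

Let $\mathcal N(E)$ be the space of continuous $\hat\WW$-linear maps $Y\to\hat E$. It is a $U_\hbar[\hbar^{-1}]$-module by $(a\varphi)(u)=\varphi(ua)$, and $\bR$ acts on it by conjugation. We let $y\in\kk$ act on it as $\hbar^{-N}\hat y$. For a rational $\bK$-module $P$, let $\Hom_{\kk,\bR}(P,\mathcal N(E))$ denote the space of linear maps commuting with $\kk$ and $\bR$.

\begin{prop}\label{prop:eval}
Evaluation at $\bar1$ gives a bijection
\[
\Hom_{\kk,\bR}\big(P,\mathcal N(E)\big)\longrightarrow\Hom_\bR\big(P,E[\hbar^{\pm1}]\big).
\]
\end{prop}

\begin{proof}
Let $v\mapsto\varphi_v$ commute with $\kk$, and put $\beta(v)=\varphi_v(\bar1)$. Then
\begin{equation}\label{eq:taylor}
\varphi_v(\bar1\,\hat y^\alpha)=\hbar^{N|\alpha|}\beta(y^\alpha v).
\end{equation}
By Lemma \ref{lem:iwasawa}\,a), a $\kk$-map is therefore determined by $\beta$. If the map also commutes with $\bR$, then so does $\beta$, and $\beta$ takes values in the $\CC^*$-finite vectors.

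Conversely, let $\beta\in\Hom_\bR(P,E[\hbar^{\pm1}])$. For fixed $v$, all $y^\alpha v$ lie in one finite-dimensional subspace of $P$. So the right side of \eqref{eq:taylor} tends to $0$ as $|\alpha|\to\infty$, and \eqref{eq:taylor} defines $\varphi_v\in\mathcal N(E)$. We claim that
\begin{equation}\label{eq:words}
\varphi_v(\bar1\,\hat a_1\cdots\hat a_n)=\hbar^{Nn}\beta(a_1\cdots a_nv)\qquad\text{for all }a_1,\dots,a_n\in\kk.
\end{equation}
The two sides obey the same commutation rules. By the Poincar\'e--Birkhoff--Witt theorem it is thus enough to treat words $z_1\cdots z_l\,y^\alpha$ with $z_i\in\rr$. For these, \eqref{eq:words} follows from Lemma \ref{lem:iwasawa}\,b), from \eqref{eq:zE}, and from the $\rr$-equivariance of $\beta$.

By \eqref{eq:words}, $\varphi_v(u\hat y)=\hbar^N\varphi_{yv}(u)$ for $y\in\kk$ and $u=\bar1\,\hat y^\alpha$, and hence for all $u\in Y$. So $v\mapsto\varphi_v$ commutes with $\kk$. For $r\in\bR$, the map $v\mapsto r\varphi_{r^{-1}v}$ also commutes with $\kk$ and has the same value $\beta$ at $\bar 1$. So it coincides with $v\mapsto\varphi_v$.
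\end{proof}

Put $\tilde I(E)=\Ind_\bR^\bK E[\hbar^{\pm1}]$. By Proposition \ref{prop:eval}, evaluation at the identity corresponds to a map $\iota:\tilde I(E)\to\mathcal N(E)$. By Frobenius reciprocity it has the following universal property:
\begin{equation}\label{eq:univ}
\Hom_\bK\big(P,\tilde I(E)\big)\xrightarrow{\ \iota\,\circ\ }\Hom_{\kk,\bR}\big(P,\mathcal N(E)\big)\quad\text{is bijective.}
\end{equation}
The kernel of $\iota$ is stable under $\kk$ and $\bR$, hence under $\bK$. So it is zero by \eqref{eq:univ}.

Now apply \eqref{eq:univ} to the map $\gg\otimes\tilde I(E)\to\mathcal N(E)$, $x\otimes v\mapsto x\,\iota(v)$, and to the maps $v\mapsto\hbar^{\pm1}\iota(v)$. It shows that the image of $\iota$ is a $U_\hbar[\hbar^{-1}]$-submodule, and that the resulting action on $\tilde I(E)$ is $\bK$-equivariant. We define $I(E)$ to be the space of invariants of $1\times\CC^*\subset\bK$ in $\tilde I(E)$, with $x\in\gg$ acting as $\hbar^{-N}x$. This is a $(\gg,K)$-module, and $\tilde I(E)=I(E)[\hbar^{\pm1}]$.

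Let $V$ be a $K$-type, viewed as a $\bK$-module with trivial action of $\CC^*$. Every $\CC^*$-weight space of $E[\hbar^{\pm1}]$ is identified with $E$ by setting $\hbar=1$. Hence
\begin{equation}\label{eq:Ktypes}
\Hom_K\big(V,I(E)\big)=\Hom_\bR\big(V,E[\hbar^{\pm1}]\big)=\Hom_R(V,E),
\end{equation}
naturally in $E$. Thus $I(E)$ is admissible and is isomorphic to $\Ind_R^KE$ over $K$. As $R$ is reductive, $I$ is exact, and $I(E)\ne0$ for $E\neq0$.

\begin{lemma}\label{lem:growth}
There is a constant $C$, depending only on $E$, such that
\[
\dim U_j(\gg)M_0\le Cj^d
\]
for every finite-dimensional subspace $M_0\subset I(E)$ and all large $j$. Here $U_j(\gg)$ is the standard filtration.
\end{lemma}

\begin{proof}
Choose a finite-dimensional subspace $P_1$ which generates the algebra $\CC[K]$, is stable under inversion and under left and right translations, and contains $1$ and the matrix coefficients of $\gg$. Put $P_j=P_1^j$. We may assume that $M_0$ is $K$-stable, with matrix coefficients in $P_l$. Then every $K$-type of $U_j(\gg)M_0$ has its matrix coefficients in $P_{j+l}$. By \eqref{eq:Ktypes},
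\[
\dim U_j(\gg)M_0\le\dim(P_{j+l}\otimes E)^R.
\]
The graded space $\bigoplus_j(P_j\otimes E)^R$ is a finitely generated module over $\bigoplus_jP_j^R$. The latter is a finitely generated domain of transcendence degree at most $\dim K/R+1=d+1$. The estimate follows.
\end{proof}

In particular, a finitely generated submodule of $I(E)$ has associated variety of dimension at most $d$, so it lies in $\mathcal A$. This proves Theorem \ref{main}\,a).

\begin{lemma}\label{lem:ideal}
If $J\subset U(\gg)$ is an ideal and $J_\dagger E=0$, then $J\,I(E)=0$.
\end{lemma}

\begin{proof}
Let $J_\hbar$ and $J_{\dagger,\hbar}$ be the Rees ideals. By Proposition \ref{prop:losev}\,b), $YJ_\hbar$ lies in the closure of $J_{\dagger,\hbar}Y$. Since $J_{\dagger,\hbar}\hat E=0$, every $\varphi\in\mathcal N(E)$ vanishes on this closure.
\end{proof}

\section{The left adjoint of $I$}\label{sec:adj}

Let $M\in\mathcal C$. Choose a $K$-stable good filtration of $M$, and multiply its degrees by $N$. The Rees module $M_\hbar$ is a $\bK$-equivariant $U_\hbar$-module. On it $\hat y$ acts as $\hbar^Nd\rho(y)$ for $y\in\kk$, and $M_\hbar/\hbar M_\hbar=\gr M$.

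A $K$-stable irreducible closed subvariety through $\chi$ contains $\overline\Omega$. So near $\chi$ the variety $\Var M$ is either empty or equal to $\Omega$. Filter $\gr M$ by the powers of the ideal of $\overline\Omega$. Near $\chi$ this filtration is finite, and its quotients are $K$-equivariant vector bundles on $\Omega$. Let $\Phi(M)$ be the direct sum of their fibers at $\chi$. It is an $R$-module, whose dimension is the multiplicity of $\gr M$ along $\Omega$.

Put $\hat M=\hat U\otimes_{U_\hbar}M_\hbar$ and
\[
M^\circ=Y\otimes_{U_\hbar}M_\hbar=\hat M/\XX\hat M.
\]

\begin{lemma}\label{lem:free}
$M^\circ$ is a free $\CC[[\hbar]]$-module of finite rank, and $M^\circ/\hbar M^\circ\simeq\Phi(M)$ as an $R$-module.
\end{lemma}

\begin{proof}
The module $\hat M$ has no $\hbar$-torsion, and $\hat M/\hbar\hat M$ is the completion of $\gr M$ at $\chi$. A basis of $\XX$ restricts to coordinates on $\Omega$. So it is a regular sequence on the completion of each of the above vector bundles, and hence on $\hat M/\hbar\hat M$. The quotient $M^\circ/\hbar M^\circ$ is filtered by the fibers, so it is isomorphic to $\Phi(M)$.

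The Koszul complex of $\XX$ on $\hat M$ consists of modules without $\hbar$-torsion, and its reduction modulo $\hbar$ has zero $H_1$. Therefore its $H_0$, which is $M^\circ$, has no $\hbar$-torsion. Finally, $\hat M$ is linearly compact, so $\XX\hat M$ is closed and $M^\circ$ is $\hbar$-adically complete. The lemma follows.
\end{proof}

The reductive group $\bR$ acts rationally on each $M^\circ/\hbar^jM^\circ$. So we can write $M^\circ=P[[\hbar]]$ for a finite-dimensional rational $\bR$-submodule $P$. The $\CC^*$-finite vectors form $P[\hbar]$, and this space is stable under $\WW_\hbar$. We define
\[
M_\dagger=P[\hbar]/(\hbar-1)P[\hbar].
\]
This is a $\WW$-module with a compatible action of $R$, and $M_\dagger\simeq\Phi(M)$ as an $R$-module. For $z\in\rr$ and $v\in M_\hbar$, Lemma \ref{lem:iwasawa}\,b) gives
\[
\hat z_\WW(\bar1\otimes v)=\hbar^N\,\bar1\otimes d\rho(z)v.
\]
The vectors $\bar1\otimes v$ are dense in $M^\circ$. Hence $M_\dagger\in\FF$.

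\begin{prop}\label{prop:adj}
There is an isomorphism $\Hom_\gg(M,I(E))\simeq\Hom_\FF(M_\dagger,E)$, natural in $E$.
\end{prop}

\begin{proof}
We have a chain of natural bijections
\begin{align*}
\Hom_\gg\big(M,I(E)\big)&=\Hom_{U_\hbar,\bK}\big(M_\hbar,\tilde I(E)\big)=\Hom_{U_\hbar,\bR}\big(M_\hbar,\mathcal N(E)\big)\\
&=\Hom_{\hat\WW,\bR}\big(M^\circ,\hat E\big)=\Hom_\FF(M_\dagger,E).
\end{align*}
The first holds because $M_\hbar[\hbar^{-1}]=M[\hbar^{\pm1}]$ and $K$ is connected. The second follows from \eqref{eq:univ} and the injectivity of $\iota$, since a $U_\hbar$-linear map commutes with $\kk$. The third is the adjunction between $\otimes$ and $\Hom$. Here continuity is automatic, because $M^\circ$ is finitely generated over $\CC[[\hbar]]$. For the fourth, an $\bR$-equivariant $\hat\WW$-linear map is the same as a graded $R$-equivariant $\WW_\hbar$-linear map $P[\hbar^{\pm1}]\to E[\hbar^{\pm1}]$. Such maps correspond to their specializations at $\hbar=1$.
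\end{proof}

By Yoneda's lemma, $M_\dagger$ does not depend on the filtration, and $M\mapsto M_\dagger$ is a right exact functor. The dimension of $M_\dagger$ is the multiplicity along $\Omega$, which is additive in exact sequences. So the functor is exact. This proves Theorem \ref{main}\,b).

\section{End of Proof of Theorem \ref{main}}\label{sec:end}

\begin{proof}[Proof of c)]
Let $M$ be simple, with $\overline\Omega$ a component of $\Var M$. Then $M\in\mathcal C$ and $M_\dagger\neq0$. Choose a simple quotient $E$ of $M_\dagger$. By Proposition \ref{prop:adj}, $M$ embeds in $I(E)$. Conversely, a simple submodule $M$ of $I(E)$ lies in $\mathcal C$ and has $M_\dagger\neq0$. So $\overline\Omega$ is a component of $\Var M$.

For $E\neq0$ the module $I(E)$ is nonzero, and its finitely generated submodules have finite length. Hence its socle is nonzero. Each simple submodule has Gelfand--Kirillov dimension $d$ and Bernstein degree at least $1$. By Lemma \ref{lem:growth}, a direct sum of simple submodules has at most $d!\,C$ summands.
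\end{proof}

For a finitely generated submodule $M\subset I(E)$, let $c_M:M_\dagger\to E$ be the morphism corresponding to the inclusion. By naturality, $M\subset I(\operatorname{im}c_M)$. The images of the $c_M$ form a directed family of subobjects of $E$. If $E'$ is the largest of them, then $I(E)=I(E')$, so $E'=E$. Thus $c_M$ is surjective for all sufficiently large $M$.

\begin{prop}\label{prop:inj}
Let $\Omega$ be principal, defined by a semiinvariant $p$ of weight $\psi$.
\begin{enumerate}[a)]
\item If $M\in\mathcal C$ and $V$ is a $K$-type, then $[M:V\otimes\psi^n]\ge\dim\Hom_R(V,M_\dagger)$ for all large $n$.
\item The morphism $c_M$ is injective for every finitely generated $M\subset I(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Let $F$ be the quotient of $\gr M$ by its largest submodule whose support does not contain $\chi$. The only possible associated prime of $F$ is the ideal of $\overline\Omega$. Hence $F$ embeds in $F[p^{-1}]$. The module $F[p^{-1}]$ is filtered by the spaces of sections of the vector bundles on $\Omega$ considered in Section \ref{sec:adj}. So, as $K$-modules,
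\[
F[p^{-1}]\simeq\Ind_R^K\Phi(M)\simeq\Ind_R^KM_\dagger.
\]
The $V$-isotypic component of this module is finite-dimensional. For large $n$, multiplication by $p^n$ therefore embeds it in $F$. As $F$ is a quotient of the $K$-module $M$, the inequality follows.

b) Put $E'=\operatorname{im}c_M$, so that $M\subset I(E')$. Since $p(\chi)\ne0$, the character $\psi$ is trivial on $R$. By a) and \eqref{eq:Ktypes}, for large $n$,
\[
\dim\Hom_R(V,M_\dagger)\le[M:V\otimes\psi^n]\le\dim\Hom_R(V,E').
\]
As $R$ is reductive, $\Hom_R(V,\ker c_M)=0$ for every $K$-type $V$. Every simple $R$-module occurs in some $K$-type, so $\ker c_M=0$.
\end{proof}

\begin{proof}[Proof of d)]
The exact functor $M\mapsto M_\dagger$ annihilates precisely the objects of $\mathcal A_0$. So it induces a faithful functor $\mathcal A/\mathcal A_0\to\FF$. This functor is essentially surjective, since $c_M$ is an isomorphism for sufficiently large $M\subset I(E)$.

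To prove that it is full, let $M,M'\in\mathcal A$ and let $\alpha:M_\dagger\to M'_\dagger$ be a morphism. The morphisms $\alpha$ and $\mathrm{id}_{M'_\dagger}$ correspond to maps
\[
a:M\to I(M'_\dagger),\qquad b:M'\to I(M'_\dagger).
\]
Let $M''$ be the sum of their images, and regard $a$ and $b$ as maps to $M''$. Then $c_{M''}a_\dagger=\alpha$ and $c_{M''}b_\dagger=\mathrm{id}$. By Proposition \ref{prop:inj}\,b), $c_{M''}$ is injective, so $b_\dagger$ is an isomorphism. Hence $b$ is invertible in $\mathcal A/\mathcal A_0$, and $b^{-1}a$ maps to $\alpha$.

The simple objects of $\mathcal A/\mathcal A_0$ correspond to the simple modules of $\mathcal A$ which are not in $\mathcal A_0$. By c), these are the simple $(\gg,K)$-modules having $\overline\Omega$ as a component of the associated variety. Finally, let $E$ be simple. The space $(\Soc I(E))_\dagger$ embeds in $E$, and no simple submodule of $I(E)$ is annihilated by $M\mapsto M_\dagger$. So $\Soc I(E)$ is simple, and it corresponds to $E$.
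\end{proof}

\section{Discussion and examples}\label{sec:ex}

The modules classified in Theorem \ref{main}\,d) can often be recognized from their multiplicities. Call a character $\psi$ of $K$ \emph{regular} if a point of $\kk^\perp$ has finite stabilizer whenever some semiinvariant of weight $\psi^n$, $n>0$, does not vanish at it.

\begin{corollary}\label{cor:bounded}
Let $\psi$ be a nontrivial regular character, and let $M$ be a simple admissible $(\gg,K)$-module. The following are equivalent.
\begin{enumerate}[a)]
\item For every $K$-type $V$ the sequence $[M:V\otimes\psi^n]$, $n\geq0$, is bounded, and for some $V$ it is not eventually zero.
\item $M\simeq\Soc I(E)$ for a simple $E$ and an orbit $\Omega$ as in Section \ref{sec:main} which is principal, defined by a semiinvariant of weight $\psi^n$ with $n>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
That b) implies a) follows from \eqref{eq:Ktypes} and Proposition \ref{prop:inj}\,a).

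Assume a). Write $S(\gg)_n$ for the space of semiinvariants of weight $\psi^n$. The algebra $\bigoplus_{n\ge0}S(\gg)_n$ is finitely generated, and $\bigoplus_{n\geq0}\Hom_K(V\otimes\psi^n,\gr M)$ is a finitely generated module over it. For some $V$ this module is nonzero in infinitely many degrees. Hence some $p\in S(\gg)_n$ with $n>0$ is nonzero on a component $Z$ of $\Var M$.

The module $\gr M$ has a nonzero $K$-equivariant subquotient which is a torsion-free $\CC[Z]$-module. Multiplying one of its $K$-types by semiinvariants, we see from a) that the dimensions of the spaces $\CC[Z]_n$ are bounded. So the invariants on the affine variety $Z_p=\{\xi\in Z\mid p(\xi)\ne0\}$ form a finite-dimensional domain, and hence are constant. All orbits in $Z_p$ have dimension $\dim K$, so they are all closed. Therefore $Z_p$ is a single orbit $\Omega$.

This orbit consists of nilpotent elements, since $M$ has a central character, and it is nonzero, since $p(0)=0$. It is isotropic in its $G$-orbit because it lies in $\kk^\perp$. It is coisotropic by Gabber's theorem \cite{Ga}. Now Theorem \ref{main}\,d) applies.
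\end{proof}

\begin{example}
Let $K$ be a maximal torus of a simple group $G$. A character which lies on no hyperplane spanned by roots is regular. Let $M$ be an infinite-dimensional simple weight module with bounded multiplicities. By \cite[Section 4]{M}, some roots forming a basis of the root lattice have root vectors acting injectively on $M$. So Corollary \ref{cor:bounded} applies for a suitable $\psi$, and Theorem \ref{main}\,d) gives a parametrization of the modules classified in \cite{M}. All nonzero weight spaces of $I(E)$ with a given restriction to $R$ have the same dimension, as in a coherent family.
\end{example}

\begin{example}
Let $K\subset\mathrm{GL}(L)$ have an open orbit in the vector space $L$ whose complement is a hypersurface. Take $\gg=\mathrm{sp}(L\oplus L^*)$. The image of the open orbit under $v\mapsto v^2$ is a principal Lagrangian orbit in the minimal nilpotent orbit. So Theorem \ref{main}\,d) applies to every such prehomogeneous vector space.
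\end{example}

\begin{example}
The hypothesis of Theorem \ref{main}\,d) cannot be dropped. Let $\gg=\mathrm{sl}(3)$ and $K=\mathrm{SO}(3)$, and let $\chi\in\kk^\perp$ be regular nilpotent. Then $R$ is trivial, and $\WW$ is the center of $U(\gg)$ \cite{Ko}. A simple $E$ is a central character $\theta$, and $I(E)$ is the regular representation of $K$. For generic $\theta$, the group $\mathrm{SL}(3,\mathbb R)$ has four pairwise nonisomorphic irreducible principal series with central character $\theta$. Each has associated variety $\overline\Omega$, and so embeds in $I(E)$. Their $K$-characters add up to the regular one. Hence $I(E)$ is their direct sum.
\end{example}

\section{An application}\label{sec:appl}

Cohomological induction imposes an integrality condition on the central character. When $R$ is finite, the principal series imposes no condition beyond that coming from $\OO$.

\begin{corollary}\label{cor:prim}
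Suppose that $R$ is finite. For every $\kappa$, and for every primitive ideal $J$ such that $U(\gg)/J$ has associated variety $\overline\OO$, there is a simple admissible $(\gg,K)$-module $M$ with $\Ann M=J$ and $\chi\in\Var M$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:losev}\,b), the algebra $(\WW/J_\dagger)\rtimes R$ is nonzero and finite-dimensional. Let $E$ be a simple module over it. Then $E\in\FF$. Let $M$ be a simple submodule of $I(E)$. By Lemma \ref{lem:ideal}, $J\subset\Ann M$. Since $\chi\in\Var M$, the associated variety of $U(\gg)/\Ann M$ contains $\overline\OO$. A proper quotient of the prime Noetherian algebra $U(\gg)/J$ has smaller Gelfand--Kirillov dimension \cite{BK}. Hence $\Ann M=J$.
\end{proof}

We now turn to the setting of \cite{PSZ2}. Let $\kk$ be a principal $\mathrm{sl}(2)$-subalgebra, with standard basis $e_\kk,h_\kk,f_\kk$, and let $K=\mathrm{SL}(2)$. Let $e$ be a root vector for a positive root of height $l\ge2$ which is not the highest root. It has $h_\kk$-weight $2l\geq4$, so it is orthogonal to $\kk$. None of $e_\kk,h_\kk,f_\kk$ commutes with $e$. The stabilizer $R$ is normalized by the diagonal torus, so it is finite, and it is the cyclic subgroup of order $2l$ of that torus. Thus $\Omega$ satisfies our assumptions exactly when $\dim\OO=6$. This happens in the following cases.
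\[
\begin{array}{c|c|c|c}
\gg&\text{root}&\OO&|R|\\\hline
\mathrm{sp}(4)&\text{short, of height }2&\text{subregular}&4\\
\mathrm{sl}(4)&\text{of height }2&\text{minimal}&4\\
\mathrm{sp}(6)&\text{long, of height }3&\text{minimal}&6\\
G_2&\text{long, of height }4&\text{minimal}&8
\end{array}
\]

\begin{corollary}
In each of these four cases, every primitive ideal with associated variety $\overline\OO$ is the annihilator of a simple admissible $(\gg,\mathrm{sl}(2))$-module. For $\gg=\mathrm{sp}(4)$ and $\gg=\mathrm{sl}(4)$, uncountably many of these modules are not subquotients of $\Gamma^iL$ for any $i$ and any module $L$ in the untruncated category $\mathcal C_{\bar{\mathfrak p},\mathfrak t}$ of \cite{PSZ2}. Here $\Gamma^i$ is the $i$-th Zuckerman functor.
\end{corollary}

\begin{proof}
The first assertion is Corollary \ref{cor:prim}. For the second, let $\varpi$ be the highest weight of the four-dimensional representation, and let $\varrho$ be the half-sum of the positive roots. The maximal parabolic subalgebra defined by $\varpi$ has Richardson orbit $\OO$. For irrational $s$, the generalized Verma module with highest weight $s\varpi$ is simple. Its annihilator has associated variety $\overline\OO$ and central character given by $s\varpi+\varrho$.

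For every element $w$ of the Weyl group, $(w\varpi)(h_\kk)\in\{\pm1,\pm3\}$ and $(w\varrho)(h_\kk)\in\mathbb Z$. So no simple lowest weight module with this central character has integral $h_\kk$-weights. The objects of $\mathcal C_{\bar{\mathfrak p},\mathfrak t}$ have integral $h_\kk$-weights by definition, and the functors $\Gamma^i$ preserve generalized central characters. The assertion follows.
\end{proof}

\end{document}
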